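# Cutoff for move-to-front with position-dependent rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic ranking process with position-dependent intensity, the item at relative position $y$ of a list jumps to the top at rate $w(y)$. We prove total variation cutoff for every profile of bounded variation with $w(1-)>0$, and we compute the cutoff time from the hydrodynamic limit. We also prove cutoff for the top-to-bottom-$k$ shuffle for every $2\le k\le n$. This closes a factor-4 gap left by Jonasson and answers his question whether such a shuffle can beat top-to-random: the fastest takes about $0.3428\,n\log n$ steps. The main tool is an inequality, valid for all random walks on $S_n$, that turns coarse entropy estimates into sharp mixing bounds.

## 1. Introduction

A list holds $n$ cards. At each step the card in position $j$ is selected with probability $p_j$ and moved to position 1, the top. Let $\mu_t$ be the law after $t$ steps, and let $U$ be the uniform law, which is stationary. There is *cutoff at $t_n$* if $\|\mu_{\lfloor st_n\rfloor}-U\|_{TV}$ tends to 1 for $s<1$ and to 0 for $s>1$.

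Run at rate $n$, this chain is the stochastic ranking process of [H] in which all items share one time-independent intensity. It is also the generalized Rudvalis shuffle of [Jo]. The inverse shuffle, which inserts the top card at position $j$, has the same distance to $U$. When $p$ is uniform on the last $k$ positions we call it the *bottom-$k$ shuffle*.

### Previous results

- Hattori and Kusuoka [HK] and Hattori [H] proved the hydrodynamic limit and propagation of chaos on bounded time intervals. They allow the intensities to depend also on the item and on time.
- For uniform $p$ there is cutoff at $n\log n$ (Aldous and Diaconis [AD]). Goel [G] extended this to the bottom-$k$ shuffle with $k\ge n-\sqrt{(n\log n)/2}$.
- For $k=o(n)$, Jonasson [Jo] proved the lower bound $(1-o(1))n^3\log n/(4\pi^2k(k-1))$ and an upper bound four times larger. For $k\asymp n$ he found the order $n\log n$, and asked whether $k=0.9n$ is faster than $k=n$.
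- For $k=2$, the Rudvalis shuffle, Jiang [Ji] recently proved cutoff at Wilson's lower bound [W] and found the limit profile.

To our knowledge, cutoff was not known for any other range of $k$, or for any nonconstant limiting profile $w$.

### New results

Put $w_n(y)=np_{\lceil ny\rceil}$ for $0<y\le1$, and assume:

**(A)** The $w_n$ have uniformly bounded variation and converge in $L^1$ to $w$. Moreover $w_n(y)\to\kappa>0$ as $n\to\infty$ and $y\to1$ jointly.

For example, take $p_j=\int_{(j-1)/n}^{j/n}w$, where $w$ is any probability density of bounded variation with $w(1-)>0$. Define
$$v(y)=\int_y^1w,\qquad A(y)=\int_0^y\frac{dx}{v(x)},\qquad \Phi(z)=\int_0^1e^{zA(y)}dy\quad(\operatorname{Re}z<\kappa).$$
Let $\gamma$ be the infimum of the real parts of the zeros of $\Phi$, with $\gamma=\infty$ if there are none.

**Theorem 1.** *Under (A), $\gamma>0$ and there is cutoff at*
$$\frac{n\log n}{\beta},\qquad \beta=\min(\kappa,2\gamma).$$

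The rate $\kappa$ governs the disappearance of cards that were never selected. The rate $\gamma$ governs the damping of oscillations in the hydrodynamic limit. Either can determine the mixing time, as the next theorem shows.

Let $\alpha_*\approx1.9168$ be the positive solution of
$$\alpha\sqrt{e^\alpha-1/4}+\arctan\sqrt{4e^\alpha-1}=2\pi,\tag{1}$$
and put $c_*=1/(1+\alpha_*)\approx0.3428$.

**Theorem 2.** *The bottom-$k$ shuffle has cutoff for every sequence $2\le k\le n$.*

*(a) If $k=o(n)$, the cutoff is at $\dfrac{n^3\log n}{4\pi^2k(k-1)}$.*

*(b) If $k/n\to c\in[c_*,1]$, it is at $k\log n$. If $k/n\to c\in(0,c_*)$, it is at $n\log n/(2\gamma)$, where $\gamma$ is the least real part of a nonzero solution of $e^{(1-c)z}=1-cz$. The coefficient of $n\log n$ is smallest at $c=c_*$.*

Both theorems rest on the following inequality. For a law $\mu$ on $S_n$, write $\mu^j$ for its $j$-th convolution power, and set
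$$d_\mu(a,b)^2=\sum_\sigma\Big(\sqrt{\mu(\sigma)}-\sqrt{\mu(\sigma\circ(a\,b))}\Big)^2,\qquad D(\mu)=\max_{a,b}d_\mu(a,b)^2 .$$
Thus $D(\mu)$ measures how well the shuffled deck remembers one swap in the initial order.

**Theorem 3.** *For every law $\mu$ on $S_n$ and every $j\ge1$,*
$$\|\mu^j-U\|_{TV}^2\le n\,D(\mu)^j .$$

We bound $D(\mu_t)$ by the relative entropy per card. It then suffices to estimate that entropy for only $\sqrt{\log n}$ relaxation times. Over such times, hydrodynamic approximations with polynomially small errors are accurate enough.

We do not treat item-dependent or time-dependent intensities, and Theorems 1 and 2 do not identify the cutoff window.

## 2. The general inequality

A deck is a permutation $\sigma$, with $\sigma(a)$ the position of card $a$. The product $\nu\mu$ is the law of $\pi\sigma$ for independent $\pi\sim\nu$ and $\sigma\sim\mu$. We identify permutations with point masses.

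Put $H(\mu)=\mathrm{KL}(\mu\|U)$ and $h(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$, so that $d_\mu(a,b)=h(\mu,\mu(a\,b))$. Recall that $h^2\le\min(2,\mathrm{KL})$, that $h^2$ is jointly convex, and that $h$ and $\mathrm{KL}$ decrease under Markov kernels.

**Proof of Theorem 3.** For a pair $e=\{a,b\}$, let $\chi(\sigma,e)=1$ if $\sigma$ preserves the order of $e$, and $-1$ otherwise. Let $[\sigma]_e=\{\sigma,\sigma(a\,b)\}$ be the deck with these two labels hidden. For $\sigma\sim\mu$ define
$$\theta_\mu(e)=\mathbb E\Big[\mathbb E\big(\chi(\sigma,e)\mid[\sigma]_e\big)^2\Big],\qquad\theta(\mu)=\max_e\theta_\mu(e).$$
A coset whose two elements have masses $x,y$ contributes $(x-y)^2/(x+y)$ to $\theta_\mu(e)$, and $2(\sqrt x-\sqrt y)^2$ to $d_\mu(a,b)^2$. Hence $\theta\le D\le2\theta$.

We claim that $\theta(\nu\mu)\le\theta(\nu)\theta(\mu)$. The coset $[\sigma]_e$ determines $e'=\sigma(e)$, and
$$\chi(\pi\sigma,e)=\chi(\pi,e')\chi(\sigma,e).$$
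Given $[\sigma]_e$ and $[\pi]_{e'}$, the two signs on the right are independent, and $[\pi\sigma]_e$ is determined. By conditional Jensen,
$$\theta_{\nu\mu}(e)\le\mathbb E\Big[\mathbb E\big(\chi(\sigma,e)\mid[\sigma]_e\big)^2\,\theta_\nu(e')\Big]\le\theta(\mu)\theta(\nu).$$
This proves the claim, and gives $D(\mu^j)\le2D(\mu)^j$.

The spectral gap of random transpositions [DS] gives
$$\operatorname{Var}_UF\le\frac1{2n}\sum_{a<b}\mathbb E_U\big(F(\sigma(a\,b))-F(\sigma)\big)^2 .$$
Take $F=\sqrt{n!\,\mu^j}$. By Cauchy–Schwarz,
$$\|\mu^j-U\|^2_{TV}\le1-(\mathbb E_UF)^2=\operatorname{Var}_UF\le\tfrac n4D(\mu^j).\qquad\square$$

We record three facts about any random walk on $S_n$ with laws $\mu_t$ and random step $g$. Write $d_t=d_{\mu_t}$, $H_t=H(\mu_t)$ and $\delta_t=H_t-H_{t+1}$. Then
$$d_t(a,b)\le d_t(a,x)+2d_t(x,b),\tag{2}$$
$$d_{t+1}(a,b)^2\le\mathbb E\,d_t(ga,gb)^2,\tag{3}$$
$$\delta_t=\mathbb E\,\mathrm{KL}(\mu_tg\|\mu_{t+1})\ge\mathbb E\,h(\mu_tg,\mu_{t+1})^2.\tag{4}$$
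Inequality (2) follows from $(a\,b)=(x\,b)(a\,x)(x\,b)$. The other two follow from $\mu_{t+1}=\mathbb E[\mu_tg]$ and $g(a\,b)=(ga\ gb)g$. By data processing, $d_t$, $H_t$ and $\delta_t$ are nonincreasing in $t$.

Let $\pi_j$ be the move that takes position $j$ to the top. Since $\pi_x=(1\,x)\pi_{x-1}$,
$$d_t(1,x)=h(\mu_t\pi_{x-1},\mu_t\pi_x).\tag{5}$$

## 3. The upper bound in Theorem 1

Throughout, $n$ is large. Constants $C$ may depend on the sequence $(w_n)$ and on a rate $r$, but not on $n$ or on time. By (A), the $w_n$ are uniformly bounded.

### 3.1. One particle

Put $v_n(y)=\int_y^1w_n$. A card at $x$ is selected with probability $p_x$, moves to $x+1$ with probability $v_n(x/n)$, and otherwise stays. Call this kernel $P$. Let $P^\circ$ be the subkernel in which the card is not selected.

Following Hattori's flow-driven process [H], let $Z$ be the process on $[0,1)$ that obeys $Z'=v_n(Z)$ and jumps to 0 at rate $w_n(Z)$.

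**Lemma 4.** *Let $0<r<\kappa$. From any starting point, a card is unselected for $t$ steps with probability at most $Ce^{-rt/n}$. Likewise, $Z$ makes no jump in time $u$ with probability at most $Ce^{-ru}$.*

**Proof.** Choose $y_0<1$ with $w_n\ge r$ on $[y_0,1]$. Then $v_n\ge r(1-y_0)$ on $[0,y_0]$. So the flow reaches $y_0$ in bounded time, which proves the second claim.

For the first, let $V(x)=\exp(M(\lceil ny_0\rceil-x)_+/n)$ with $M$ a large constant. Then $1\le V\le e^M$ and $P^\circ V\le(1-r/n)V$. $\square$

The same argument shows that $v_n(y)\ge(1-y)/C$.

Let $y_n(s)$ be the flow started at 0. The time between jumps of $Z$ has survival function
$$\bar F_n(s)=\exp\Big(-\int_0^sw_n(y_n(u))\,du\Big)=v_n(y_n(s))=y_n'(s).$$
It therefore has mean 1, and $y_n$ maps the stationary age law $\bar F_n(s)ds$ to Lebesgue measure. So Lebesgue measure is invariant for $Z$.

Let $f_n=(w_n\circ y_n)\bar F_n$ be the density of the time between jumps. Write $\hat f(z)=\int_0^\infty e^{zs}f(s)ds$, and let $\Phi_n$ be this transform of $\bar F_n$. Integration by parts, Lemma 4 and the variation bound give, for each $r<\kappa$,
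$$\hat f_n(z)=1+z\Phi_n(z),\qquad|\hat f_n(z)|\le C/|z|\qquad(\operatorname{Re}z\le r).\tag{6}$$

Define $\bar F$ and $f$ from $w$ in the same way. A change of variables shows that $\Phi$ is the transform of $\bar F$. The $v_n$ are uniformly Lipschitz and converge uniformly, so $\bar F_n\to\bar F$ pointwise. By Lemma 4, $\Phi_n\to\Phi$ locally uniformly on $\operatorname{Re}z<\kappa$, and (6) holds in the limit.

Thus $\Phi$ has finitely many zeros in each half-plane $\operatorname{Re}z\le r$. It has none with $\operatorname{Re}z\le0$, because $\Phi(0)=1$ and $|\hat f|<1$ at the other points there. Hence $\gamma>0$, and $\gamma$ is attained when finite.

**Lemma 5.** *Let $0<r<\beta$. If $Z(0)$ has a density bounded by $n$, then the density $q_u$ of $Z(u)$ satisfies*
$$\int q_u\log q_u\le Ce^{-ru}\log n .$$

**Proof.** Let $f_0(s)\le Ce^{-rs}$ be the density of the first jump time. Let $\Lambda=f_0*\sum_{j\ge0}f_n^{*j}$ be the jump intensity, which is bounded. For $\operatorname{Re}z<0$, the transform of $\Lambda-1$ is
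$$G(z)=\frac{\hat f_0(z)}{1-\hat f_n(z)}+\frac1z=\frac{\Phi_n(z)-\hat f_0(z)}{z\Phi_n(z)}.$$

This extends analytically to $\operatorname{Re}z\le r/2$, with uniform bounds. For $|z|$ larger than a constant, (6) gives $|G|\le2|\hat f_0|+1/|z|$. On the remaining compact set, $|\Phi_n|\ge1/C$ because $r/2<\gamma$. The numerator vanishes at 0 and has bounded derivative, so $|G|\le C$ there.

By Plancherel's theorem for $f_0$, the $L^2$ norms of $G$ on vertical lines in this half-plane are uniformly bounded. The Paley–Wiener theorem gives
$$\int_0^\infty e^{rs}(\Lambda(s)-1)^2ds\le C.$$

For $s<u$ we have $q_u(y_n(s))=\Lambda(u-s)$. Therefore
$$\int_0^{y_n(u)}(q_u-1)^2=\int_0^u\bar F_n(s)(\Lambda(u-s)-1)^2ds\le Ce^{-ru}.$$
On this interval use $q\log q-q+1\le(q-1)^2$. The interval $(y_n(u),1)$ has length and $q_u$-mass at most $Ce^{-ru}$, by Lemma 4. Finally, $q_u\le n$ by invariance of Lebesgue measure. $\square$

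### 3.2. The entropy of the deck

**Lemma 6.** *Let $0<r<\beta$. For integers $0\le u\le\sqrt{\log n}$,*
$$H_{un}\le Cne^{-ru}\log n .$$

**Proof.** Run the deck at rate $n$, and let $X_i$ be the position of card $i$. Let $Z_1,\dots,Z_n$ be independent flow-driven particles, with $Z_i(0)$ uniform on $((i-1)/n,i/n)$.

Couple the two systems as in [H]. Each $i$ has its own unit Poisson measure on $\mathbb R_+^2$. At an atom $(s,\xi)$, card $i$ is selected if $\xi<w_n(X_i/n)$, and $Z_i$ jumps if $\xi<w_n(Z_i)$. Let $\zeta_i$ be the first time exactly one of these happens.

Put $W_i=X_i/n-Z_i$. Card $i$ is pushed down at rate $nv_n(X_i/n)$. These pushes and the flow contribute
$$2W_i\big(v_n(X_i/n)-v_n(Z_i)\big)+v_n(X_i/n)/n\le1/n$$
to the drift of $W_i^2$, because $v_n$ is nonincreasing. A common jump resets $W_i$ to $1/n$. Hence
$$\mathbb E[W_i(s)^2;\,s<\zeta_i]\le C(1+s)/n.$$

Let $o_\varepsilon(y)=\sup_{|y'-y|\le\varepsilon}|w_n(y')-w_n(y)|$. Bounded variation gives $\int o_\varepsilon\le C\varepsilon$. The hazard rate of $\zeta_i$ is at most $o_\varepsilon(Z_i)+C\mathbf 1\{|W_i|>\varepsilon\}$. The average over $i$ of the laws of $Z_i(s)$ is Lebesgue measure. Taking $\varepsilon=n^{-1/3}$, we find that $M=\#\{i:\zeta_i\le u\}$ satisfies
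$$\mathbb EM\le C(1+u)^2n^{2/3}.$$

Let $\Sigma$ be the deck at time $u$, and let $\Sigma'$ be the ranking of the $Z_i(u)$. Cards with $\zeta_i>u$ have the same relative order in both. Given $\Sigma$ and $M$, there are therefore at most $n^{2M}$ possibilities for $\Sigma'$. Comparing Shannon entropies,
$$H(\operatorname{law}\Sigma)\le H(\operatorname{law}\Sigma')+2\,\mathbb EM\log n+\log(n+1).$$
Independent uniform variables have a uniform ranking. So data processing and Lemma 5 give $H(\operatorname{law}\Sigma')\le Cne^{-ru}\log n$. This bound also dominates the two error terms.

Finally, let $N$ be the Poisson number of steps, which has mean $un$. Its Shannon entropy is at most $C\log n$, and $\mathbb P(N\le un)\ge1/2$. Therefore
$$\tfrac12H_{un}\le\mathbb EH_N\le H(\operatorname{law}\Sigma)+C\log n.\qquad\square$$

### 3.3. From entropy to swaps

Entropy production controls swaps between the top card and a card near the bottom. To control all swaps, we keep a reference card near the bottom and replace it whenever it is selected.

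**Lemma 7.** *Let $0<r<\kappa$. For every integer $T\ge1$,*
$$D(\mu_{Tn})\le Ce^{-rT}+\frac{CT}n\sum_{u=0}^{T-1}e^{-r(T-u)}H_{un}.$$

**Proof.** Take $m=\lfloor\varepsilon n\rfloor$, with $\varepsilon<1/2$ fixed and so small that $p_j\ge\kappa/(2n)$ for $j\ge n-m$. Let $B$ be the last $m$ positions. By (4) and (5),
$$e_t:=\frac1m\sum_{x\in B}d_t(1,x)^2\le C\delta_t .$$

Put $Q=m(m+1)/2$, so that $\phi(x)=(x-n+m)_+/Q$ is a probability vector. Define
$$\rho_t(a)=\sum_x\phi(x)d_t(a,x)^2 .$$
Then $\rho_t(1)\le2e_t$, and (2) gives
$$d_t(a,b)^2\le2\rho_t(a)+8\rho_t(b).\tag{7}$$

For every function $F$ and every $j$,
$$\sum_x\phi(x)F(\pi_jx)=\sum_x\phi(x)F(x)+\frac1Q\sum_{x\in B,\ x\le j}\big(F(1)-F(x)\big).$$
Apply this to $F(x)=d_t(a',x)^2$, where $a'=\pi_ja$. By (2) and (7),
$$F(1)-F(x)\le4d_t(a',1)\,d_t(1,x)\le\frac{2\rho_t(a')+16e_t}{T}+4T\,d_t(1,x)^2 .$$
Together with (3), this yields
$$\rho_{t+1}\le\Big(1+\frac4{Tm}\Big)P\rho_t+\frac{40T}me_t .$$
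Since $P\rho_t(a)=P^\circ\rho_t(a)+p_a\rho_t(1)$ and $p_a\le C/n$, we get
$$\rho_{t+1}\le\Big(1+\frac4{Tm}\Big)P^\circ\rho_t+\frac{CT}n\delta_t .$$

Iterate from $\rho_0\le2$, using Lemma 4 and $(1+4/(Tm))^{Tn}\le C$:
$$\max_a\rho_{Tn}(a)\le Ce^{-rT}+\frac{CT}n\sum_{t<Tn}e^{-r(T-t/n)}\delta_t .$$
The sum of $\delta_t$ over $un\le t<(u+1)n$ is at most $H_{un}$. Now apply (7). $\square$

Take $r<\beta$ and $T=\lfloor\sqrt{\log n}\rfloor$. Lemmas 6 and 7 give
$$D(\mu_{Tn})\le CT^2e^{-rT}\log n=e^{-(r-o(1))T}.$$
For $t=\lfloor sn\log n\rfloor$, apply Theorem 3 to $\mu_{Tn}$ with $j=\lfloor t/(Tn)\rfloor$. This gives
$$\|\mu_t-U\|_{TV}^2\le n^{1-sr+o(1)}.$$
If $s>1/\beta$, we can choose $r$ with $sr>1$. This proves the upper bound.

## 4. The lower bound in Theorem 1

Fix $s$, and let $t\le sn\log n$.

**Unselected cards.** Suppose $s\kappa<1$. Choose $r>\kappa$ with $sr<1$. Choose $\varepsilon<1/r$ such that $p_j\le r/n$ on the last $m=\lfloor\varepsilon n\rfloor$ positions.

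Let $V_t$ count the cards that started in these positions and have not been selected. They occupy the last $V_t$ positions in their original order. At each step, $V_t$ drops by one with probability at most $rV_t/n$. So $V_t$ stochastically dominates the number of uncollected coupons among $m$ coupons, each drawn with probability $r/n$ per step. That number has mean $m(1-r/n)^t\to\infty$, and variance at most its mean.

For every fixed $\ell$, the last $\ell$ cards are therefore in their original order with probability tending to 1. Under $U$ this event has probability $1/\ell!$. Hence $\|\mu_t-U\|_{TV}\to1$.

**Oscillations.** Suppose $2\gamma<\kappa$ and $2\gamma s<1$. We use Wilson's eigenfunction method [W].

Let $\tau$ be the first step at which a given card is selected. Started from position 1, the card reaches $x+1$ before being selected with probability $v_n(x/n)$, by a telescoping product. So the position $J$ at which it is selected has law $p$. Given $J$, the time $\tau$ is a sum of independent geometric variables with parameters $v_n((x-1)/n)$, $x\le J$.

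It follows that $\tau/n$ converges in law to $A(Y)$, where $Y$ has density $w$. The density of $A(Y)$ is $f$. By Lemma 4, $\mathbb E_1e^{z\tau/n}\to\hat f(z)$ locally uniformly on $\operatorname{Re}z<\kappa$. Hurwitz's theorem gives a convergent sequence $z_n$ with $\operatorname{Re}z_n\to\gamma$ and $\mathbb E_1e^{z_n\tau/n}=1$.

Set $\varphi(x)=\mathbb E_xe^{z_n\tau/n}$ and $\lambda=e^{-z_n/n}$. Then $|\varphi|\le C$, $\varphi(1)=1$ and $P\varphi=\lambda\varphi$. The last equation reads
$$v_n(x/n)\big(\varphi(x+1)-\varphi(x)\big)=(\lambda-1)\varphi(x)-p_x(1-\varphi(x)).$$
Thus $|\varphi(x+1)-\varphi(x)|\le C/(n-x)$. In particular, $|\varphi|\ge1/2$ on the first $n/C$ positions.

The function $\Psi(\sigma)=\sum_a\overline{\varphi(a)}\varphi(\sigma(a))$ is an eigenfunction of the deck with eigenvalue $\lambda$. It starts at a value at least $n/C$, and changes by at most $C\log n$ per step. Its variance under $\mu_t$ or $U$ is therefore at most
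$$\frac{C\log^2n}{1-|\lambda|^2}\le Cn\log^2n .$$
Its mean is 0 under $U$, and has modulus at least $n^{1-\gamma s-o(1)}$ under $\mu_t$. By Chebyshev's inequality, the event $\{|\Psi|>\sqrt n\log^2n\}$ separates the two laws. This proves Theorem 1. $\square$

Both distinguishing events work uniformly for $t\le sn\log n$. By Poisson concentration, the continuous-time ranking process therefore has cutoff at $(\log n)/\beta$.

## 5. Proof of Theorem 2(b)

Assumption (A) holds with $w=c^{-1}\mathbf 1_{(1-c,1]}$. Here
$$\kappa=1/c,\qquad\hat f(z)=\frac{e^{(1-c)z}}{1-cz}.$$
By (6), the zeros of $\Phi$ are the nonzero solutions of $e^{(1-c)z}=1-cz$ with $\operatorname{Re}z<1/c$. None is real.

Write $z=x+iy$, with $0<x\le1/(2c)$ and $y>0$. Comparing moduli and arguments, $z$ is a solution exactly when
$$cy=Y:=\sqrt{e^{2(1-c)x}-(1-cx)^2}$$
and
$$\Gamma(x,c):=\frac{1-c}cY+\arctan\frac Y{1-cx}\in\{2\pi,4\pi,\dots\}.$$
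The function $\Gamma$ increases in $x$ from $\Gamma(0,c)=0$. So $2\gamma<\kappa$ exactly when $\Gamma(1/(2c),c)>2\pi$. This value of $\Gamma$ is the left side of (1) at $\alpha=(1-c)/c$, which increases in $\alpha$. The condition is therefore $c<c_*$, and Theorem 1 gives the stated times.

It remains to locate the minimum. For $0<cx\le1/2$ we have $\partial_cY<0$ and $Y^2\ge2x-c^2x^2>c^3x^2$. The $c$-derivative of the arctangent term is $cx^2/Y$. Hence
$$\partial_c\Gamma\le-Y/c^2+cx^2/Y<0 .$$
For $c<c_*$, this gives $\Gamma(1/(2c_*),c)>2\pi$, that is, $1/(2\gamma)>c_*$. $\square$

## 6. Proof of Theorem 2(a)

The lower bound is due to Jonasson [Jo, Theorems 4.1 and 4.4]: for each $\varepsilon>0$, the distance is at least $1-\varepsilon$ up to $(1-o(1))$ times the stated time. For the upper bound we replace Lemma 6 by a local equilibrium estimate, in the spirit of the entropy method of [GPV].

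### 6.1. A local equilibrium estimate

Say that $\mu$ has property (N) if, for $\sigma\sim\mu$, all real functions $F$ and all $a\ne b$,
$$\mathbb E[F(\sigma a)F(\sigma b)]\le\mathbb EF(\sigma a)\,\mathbb EF(\sigma b).$$
This is a form of Liggett's correlation inequality for stirring. It holds for point masses and for the uniform permutation of any subset. Conditioning on the first permutation shows that it is preserved by convolution.

Let $\check\mu$ be the law of $\sigma^{-1}$. Put $P_\mu(a,x)=\mathbb P(\sigma a=x)$ and $\Pi(a,x)=1/n$.

**Lemma 8.** *Let $\mu$ have property (N). Let $\mathcal I,\mathcal J$ be partitions of $\{1,\dots,n\}$ into at most $K$ parts each. Suppose $d_\mu^2\le\varepsilon$ within each part of $\mathcal I$, and $d_{\check\mu}^2\le\varepsilon$ within each part of $\mathcal J$. Then*
$$H(\mu)\le n\|P_\mu-\Pi\|_{HS}^2+C(\varepsilon n+K^2)\log n .$$

**Proof.** The logarithmic Sobolev inequality for random transpositions [DSC, LY] states that, on $S_\ell$,
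$$\operatorname{Ent}(F^2)\le\frac{C\log\ell}\ell\sum_{a<b}\mathbb E\big(F(\sigma(a\,b))-F(\sigma)\big)^2 .$$
Let $U_{\mathcal I}$ be uniform on the subgroup preserving each part of $\mathcal I$. Tensorizing the inequality on each coset of this subgroup gives $\mathrm{KL}(\mu\|\mu U_{\mathcal I})\le C\varepsilon n\log n$.

By inversion, the same bound holds for $\mathrm{KL}(\mu\|U_{\mathcal J}\mu)$. By data processing it holds for $\mathrm{KL}(\mu U_{\mathcal I}\|\bar\mu)$, where $\bar\mu=U_{\mathcal J}\mu U_{\mathcal I}$. The chain rule gives
$$H(\mu)\le H(\bar\mu)+C\varepsilon n\log n.$$

The table $N_{IJ}=|\sigma(I)\cap J|$ has the same law under $\mu$ and $\bar\mu$. Given the table, $\bar\mu$ is uniform. Under $U$, a table has probability $\prod|I|!\prod|J|!/(n!\prod N_{IJ}!)$. With $M_{IJ}=|I||J|/n$, Stirling's formula gives
$$H(\bar\mu)\le\sum_{I,J}\mathbb E\Big[N_{IJ}\log\frac{N_{IJ}}{M_{IJ}}\Big]+CK^2\log n .$$
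By (N), each entry satisfies $\mathbb E[N\log(N/\mathbb EN)]\le\operatorname{Var}N/\mathbb EN\le1$. Finally, by Bessel's inequality,
$$\sum\mathbb EN_{IJ}\log\frac{\mathbb EN_{IJ}}{M_{IJ}}\le\sum\frac{(\mathbb EN_{IJ}-M_{IJ})^2}{M_{IJ}}\le n\|P_\mu-\Pi\|^2_{HS}.\qquad\square$$

### 6.2. Randomizing the bottom block

Set
$$m=n-k,\qquad R=\lceil n^3/k^2\rceil,\qquad\omega=2\pi^2k(k-1)/n^3 .$$
Then $R\ge n$ and $\omega R\asymp1$. We must prove mixing by time $(1+o(1))\log n/(2\omega)$.

Let $B=\{m+1,\dots,n\}$, let $U_B$ be the law of a uniform permutation of $B$, and put
$$\nu=U_B\,\pi_{m+1}\,U_B .$$
For $j\in B$, write $\pi_j=\pi_{m+1}\xi_j$, where $\xi_j$ permutes $B$ and sends $j$ to $m+1$. Permutations of $B\setminus\{m+1\}$ commute with $\pi_{m+1}$. It follows that $U_B\mu_1=\nu$, and hence $U_B\mu_t=\nu^t$ for $t\ge1$.

Couple two decks that differ only within $B$ by selecting the same card in both. They agree once all the original cards of $B$ have been selected. Thus $\|\mu_s-\mu_sU_B\|_{TV}\le ke^{-s/k}$, and
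$$\|\mu_{s+t}-U\|_{TV}\le ke^{-s/k}+\|\nu^t-U\|_{TV}.$$
We take $s=\lceil2k\log n\rceil=o(R\log n)$. So it suffices to treat $\nu$. From now on $d_t,H_t,\delta_t$ refer to $\nu^t$.

The law $\nu^t$ has property (N). Let $\iota$ reverse $\{1,\dots,m\}$ and fix $B$. Then $\check\nu=\iota\nu\iota$.

### 6.3. Swaps and entropy

For $t\ge1$, $d_t$ vanishes on $B\times B$. By (2), $\rho_t(a):=d_t(a,x)^2$ does not depend on the choice of $x\in B$.

The quantity $h(\nu^t\pi_{m+1}\xi,\nu^{t+1})$ is the same for all permutations $\xi$ of $B$. By (4), its square is at most $\delta_t$. Then (5), with $x=m+2$, gives $\rho_t(1)\le4\delta_t$.

Let $a\le m$ and $\ell\ge k$. A card in $B$ goes to the top with probability $1/k$ and otherwise stays in $B$. So (2) and (3) give
$$\begin{aligned}\rho_{t+1}(a)&\le\Big(1-\frac1k\Big)\rho_t(a+1)+\frac1k\Big(\sqrt{\rho_t(a+1)}+2\sqrt{\rho_t(1)}\Big)^2\\&\le\Big(1+\frac1\ell\Big)\rho_t(a+1)+\frac{32\ell}{k^2}\delta_t .\end{aligned}\tag{8}$$

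Now let $t\ge2R$, $0<b-a<\ell$ and $k\le\ell\le n$. Use (3) to advance both cards deterministically for $(m-b)_+$ steps. Both are then within $\ell$ steps of $B$. Apply (2), and iterate (8) until each card reaches $B$, where $\rho$ vanishes. This uses at most $m$ steps in total. Since $\delta$ is nonincreasing, $\delta_{t-m}\le H_{t-2R}/R$. Hence
$$d_t(a,b)^2\le C\frac{\ell^2}{k^2}\delta_{t-m}\le C\frac{\ell^2}{n^3}H_{t-2R}.\tag{9}$$
In particular, taking $\ell=n$,
$$D(\nu^t)\le CH_{t-2R}/n.\tag{10}$$

There is also a direct bound. When the upper card first lies in $B$, the lower card is still in $B$ with probability at least $1-(b-a)/k$. By (3),
$$d_t(a,b)^2\le2(b-a)/k.\tag{11}$$

Let $\mathcal I$ be a partition into $O(n^{1/4})$ intervals of length at most $n^{3/4}$. Within each part, $d_t^2\le Cn^{-1/8}$. If $k\ge n^{7/8}$, this follows from (11). Otherwise it follows from (9) with $\ell=\lceil n^{7/8}\rceil$ and $H_{t-2R}\le n\log n$.

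Apply Lemma 8 with $\mathcal J=\iota\mathcal I$. Writing $P=P_\nu$, we obtain
$$H_t/n\le\|P^t-\Pi\|_{HS}^2+Cn^{-1/8}\log n\qquad(t\ge2R).\tag{12}$$

### 6.4. One card

**Lemma 9.** *Uniformly for $t\ge3R$,*
$$\|P^t-\Pi\|_{HS}\le Ce^{-(1-o(1))\omega t}.$$

**Proof.** Let $\lambda$ solve $\lambda^m(k\lambda-k+1)=1$, the characteristic equation found in [Jo]. Then $\lambda$ is an eigenvalue of $P$, so $|\lambda|\le1$. Its right and left eigenvectors equal $\lambda^{a-1}$ and $\lambda^{m-a}$ at $a\le m$, and both equal $\lambda^m$ on $B$. Their pairing is $\lambda^{m-1}(m+k\lambda^{m+1})$.

The $m+1$ roots are simple, because the derivative of the polynomial at a root is $m/\lambda+k\lambda^m\ne0$. The mean-zero functions supported on $B$ give $k-1$ further eigenvectors, with eigenvalue 0. The spectral expansion therefore yields
$$\|P^t-\Pi\|_{HS}\le\frac n{m-k}\sum_{\lambda\ne1}|\lambda|^{t-n}.\tag{13}$$

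By conjugation symmetry, consider roots $\lambda=e^{-s+i\vartheta}\ne1$ with $0\le\vartheta\le\pi$. Put $\zeta=k\lambda-k+1=\lambda^{-m}$. Since $1\le|\zeta|\le2k$, we have $s=o(1)$ uniformly. Also $\vartheta>0$, and
$$m\operatorname{Log}\lambda+\operatorname{Log}\zeta=2\pi ij\quad\text{for some integer }j\ge1 .$$

Distinct roots have distinct $j$. Indeed, $\operatorname{Log}$ is $\frac\pi2$-Lipschitz on $\{|\zeta|\ge1,\operatorname{Im}\zeta\ge0\}$. So two roots with the same $j$ satisfy
$$m|\operatorname{Log}\lambda-\operatorname{Log}\lambda'|\le\tfrac\pi2k|\lambda-\lambda'|\le\tfrac\pi2k|\operatorname{Log}\lambda-\operatorname{Log}\lambda'|,$$
which forces $\lambda=\lambda'$.

Since $\arg\zeta\le\pi$, we have $\vartheta\ge\pi j/n$. We also have $\vartheta\ge(2\pi-o(1))/n$. To see this, suppose $\vartheta\le2\pi/n$. Then $1+ms\le|\zeta|\le1+k(s+\vartheta)$ gives $s\le\vartheta$. Hence $|\zeta-1|\le2k\vartheta=o(1)$, and so $m\vartheta\ge2\pi-o(1)$.

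Next,
$$e^{2ms}=|\zeta|^2=\big(1-k(1-e^{-s})\big)^2+2k(k-1)e^{-s}(1-\cos\vartheta).$$
The first term is at least $1-2ks$. Therefore
$$e^{2ns}\ge e^{2ms}+2ks\ge1+(2-o(1))k(k-1)(1-\cos\vartheta).$$
The second bound on $\vartheta$ gives $s\ge(1-o(1))\omega$. The first, with Bernoulli's inequality, gives
$$|\lambda|^{2R}\le\Big(1+\frac{j^2k^2}{Cn^2}\Big)^{-n^2/k^2}\le\frac1{1+j^2/C}.$$
This is summable in $j$. Inserting both estimates into (13) proves the lemma. $\square$

Take $T=\lfloor\sqrt{\log n}\rfloor$. By (10), (12) and Lemma 9,
$$D(\nu^{TR})\le e^{-(2-o(1))\omega TR}.$$
At $t=\lfloor s\log n/(2\omega)\rfloor$, Theorem 3 gives $\|\nu^t-U\|_{TV}^2\le n^{1-s+o(1)}$. This proves (a).

For an arbitrary sequence $k$, every subsequence has a further subsequence along which $k/n$ converges. Parts (a) and (b) therefore give cutoff in all cases. $\square$

## 7. A further application

The same tools handle the interchange process on $\mathbb Z_L^d$, with $d$ fixed, in which each edge swaps its two cards at rate 1. Cutoff for $d=1$ is due to Defant [De], and the unlabelled case is treated by Hermon, Kozma and Salez [HKS]. See also Alon [A]. We include this example to illustrate the method and claim no priority for it.

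Put $n=L^d$ and $\omega=2-2\cos(2\pi/L)$. Then, for $\omega t\le\log n$,
$$1-Ce^{2\omega t}/n\le\|\mu_t-U\|_{TV}\le C\sqrt n\,e^{-\omega t}.$$
So there is cutoff at $\log n/(2\omega)$, with window $O(L^2)$.

**Proof.** We have $-H_t'\ge\sum_{\text{edges}}d_t(a,b)^2$. The terms are equal by symmetry and nonincreasing in $t$. By (2), for $t\ge L^2$,
$$d_t(a,b)^2\le4\operatorname{dist}(a,b)^2\,\frac{H_{t-L^2}}{nL^2}.$$
Also $\check\mu_t=\mu_t$. Property (N) holds for the evolution of one edge, hence for $\mu_t$ by the Trotter formula. Lemma 8, with boxes of side about $L^{3/4}$, gives
$$H_t/n\le Ce^{-2\omega t}+CL^{-1/2}\log^2n\qquad(t\ge L^2).$$
Hence $D(\mu_t)\le Ce^{-2\omega t}$ whenever $\omega t\le\frac15\log L$. Theorem 3 with $j=5d$ gives the upper bound.

For the lower bound, let $\varphi(x)=\cos(2\pi x_1/L)$. The statistic $\sum_{a:\varphi(a)>0}\varphi(\sigma a)$ has mean at least $ne^{-\omega t}/C$ under $\mu_t$, and mean 0 under $U$. By (N), its variance is at most $n$ under both laws. Chebyshev's inequality finishes the proof. $\square$
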